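# Gaussian Kullback–Leibler approximation in infinite dimensions: a short proof by Gram–Schmidt

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinski, Simpson, Stuart and Weber proved that a uniformly log-concave perturbation of a Gaussian measure on a Hilbert space has a unique best Gaussian approximation in Kullback–Leibler divergence. Their proof uses optimal transport in finite dimensions and then passes to a limit. We give a short direct proof: after Gram–Schmidt orthonormalisation of the coordinates, the divergence is a strongly convex function on a convex subset of $\ell^2$. The same coordinates give their existence, convergence and regularisation theorems.

## 1. Results and prior work

Let $\mu_0=N(m_0,C_0)$ be a Gaussian measure on a separable Hilbert space $H$, with $C_0$ injective. Let $E=C_0^{1/2}H$ be its Cameron–Martin space, with norm $|h|=\|C_0^{-1/2}h\|_H$. Let $X$ be a separable Banach space continuously embedded in $H$, with $\mu_0(X)=1$. The target measure is
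$$d\mu=Z^{-1}e^{-\Phi}\,d\mu_0,\qquad \Phi:X\to\mathbb R\ \text{Borel},\qquad Z=\int e^{-\Phi}d\mu_0<\infty .$$
Write $D(\nu\|\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu$, or $+\infty$ if $\nu\not\ll\mu$. Following [PSSW], we minimise $D(\cdot\|\mu)$ over one of *four classes*: all Gaussians, those equivalent to $\mu_0$, those with a given covariance, and those with a given mean.

We use two textbook facts about $X$ [B, Theorems 2.8.5 and 3.6.1]:

- The function $\|x\|_X^2$ is integrable for every Gaussian measure carried by $X$ (Fernique).
- We have $E\subset X$, and the support of $\mu_0$ in $X$ is $S=m_0+\overline E$, with the closure taken in $X$.

The main theorem is Theorem 3.15 of [PSSW], together with its Corollary 3.16.

**Theorem 1.** *Let $\Phi$ be continuous on $X$, and suppose that*

- **(H1)** *for some $\kappa>0$ and $x_0\in S$, the function $h\mapsto\Phi(x_0+h)+\frac{1-\kappa}2|h|^2$ is convex on $E$;*
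- **(H2)** *$\Phi(x)\ge-\beta(1+\|x\|_X^2)$ for some constant $\beta$.*

*Let $\nu,\nu'$ be Gaussians with finite divergence from $\mu$. Then there are Gaussians $\nu^t$, $0<t<1$, and a constant $K\ge0$, positive if $\nu\neq\nu'$, such that*
$$D(\nu^t\|\mu)\le(1-t)D(\nu\|\mu)+tD(\nu'\|\mu)-\frac{t(1-t)}2K. \tag{1}$$
*If $\nu$ and $\nu'$ have the same mean, or the same covariance, then so does $\nu^t$. In each of the four classes there is at most one minimiser of finite divergence.*

The hypotheses in [PSSW] are (H1) with $x_0=0$, and a two-sided growth bound that implies (H2). Their proof tacitly assumes $0\in S$, which holds for instance if $m_0\in E$ or if $E$ is dense in $X$. Section 4 shows that the statement is false without this assumption.

For the other theorems of [PSSW], a covariance is written as a form sum $C^{-1}=C_0^{-1}+\Gamma$. This means
$$C=C_0^{1/2}(I+G)^{-1}C_0^{1/2},\qquad G=C_0^{1/2}\Gamma C_0^{1/2}, \tag{2}$$
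where $G$ is symmetric and Hilbert–Schmidt and $I+G>0$.

**Theorem 2.** *Assume neither continuity of $\Phi$, nor (H1), nor (H2).*

**(a)** [PSSW, Theorems 3.1 and 3.20] *If one of the four classes contains a measure of finite divergence, then it contains a minimiser. So does the set of mixtures of $N$ of its members, for each fixed $N$. The minimisers are equivalent to $\mu_0$.*

**(b)** [PSSW, Theorem 3.5] *Suppose that Gaussians $\nu_n$ converge weakly to $\nu$ and $D(\nu_n\|\mu)\to D(\nu\|\mu)<\infty$. Then $\nu$ is Gaussian with covariance of the form (2), and $\nu_n\to\nu$ in total variation. The means and the operators in (2) satisfy $|m_n-m|+\|G_n-G\|_{HS}\to0$.*

**(c)** [PSSW, Theorem 3.10] *Let $\mathcal G$ be a Hilbert space of symmetric operators $\Gamma$ for which $G$ is Hilbert–Schmidt. Suppose that $\Gamma\mapsto G$ is compact from $\mathcal G$ into the bounded operators on $H$. For $\delta>0$, consider $D(\nu\|\mu)+\delta\|\Gamma\|_{\mathcal G}^2$ on the Gaussians with $\Gamma\in\mathcal G$, and suppose it is finite somewhere. Then every minimising sequence has a subsequence converging to a minimiser, with $\nu_n$ converging in total variation and $\Gamma_n$ in the norm of $\mathcal G$.*

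The compact embedding assumed in [PSSW] implies the one in (c).

### Previous proofs

The only proof of Theorem 1 in this generality that I know is in [PSSW, §4.3]. It projects to $\mathbb R^n$, constructs the optimal transport map from matrix square roots, and applies McCann's determinant argument [M]. It then lets $n\to\infty$. That step needs approximate targets, a uniform Fernique estimate, two tightness arguments, lower semicontinuity, and a separate proof that $K>0$. General displacement convexity theorems in infinite dimensions [AGS, FSS] also rest on optimal transport and approximation.

In $\mathbb R^n$, the simplest proof I know is due to Challis and Barber [CB]: the divergence is convex in the mean and the Cholesky factor. See also [TL, D].

### What is new

We run the Cholesky argument directly in infinite dimensions. The key observation is that adding a coordinate does not change the earlier Gram–Schmidt coefficients. Hence $D(\nu\|\mu_0)$ is an explicit series of nonnegative terms. This series shows both that the coefficients are square summable and that the divergence is strongly convex in them. The target $\mu$ is never approximated.

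The resulting proof of Theorem 1 uses no optimal transport, matrix inequality, compactness argument or Feldman–Hájek theorem. It needs no upper bound on $\Phi$, and Section 3 removes (H2) as well. For Theorem 2, the same series replaces the Hellinger computations and the resolvent convergence arguments of [PSSW].

The ingredients are classical. Triangular representations of equivalent Gaussian processes go back to Hitsuda [Hi] and Kallianpur–Oodaira [KO]. Formula (4) below is the affine case of the entropy identity for triangular maps [T, BKM]. We prove what we need of both.

## 2. Proof of Theorem 1

Choose an orthonormal basis of $H$ with $C_0e_i=\lambda_ie_i$, and put
$$\xi_0=1,\qquad \xi_i(x)=\lambda_i^{-1/2}\langle x-m_0,e_i\rangle\quad(i\ge1).$$
Under $\mu_0$, the variables $\xi_1,\xi_2,\dots$ are independent standard normals. The vectors $\sqrt{\lambda_i}\,e_i$ form an orthonormal basis of $E$.

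The $\sigma$-fields $\mathcal F_n=\sigma(\xi_1,\dots,\xi_n)$ generate the Borel sets. If a probability measure $\nu$ has density $f_n$ on each $\mathcal F_n$ with respect to a probability measure $\rho$, then
$$\int\log f_n\,d\nu\ \uparrow\ D(\nu\|\rho). \tag{3}$$
We recall why. Jensen's inequality gives monotonicity and the upper bound. If the left side is bounded, the martingale $f_n$ is uniformly integrable, so it converges almost surely to a density of $\nu$. Fatou's lemma then gives the lower bound.

Let $\Theta$ be the Hilbert space of triangular arrays $a=(a_{ij})_{i\ge1,\ 0\le j\le i}$ with $\|a\|^2=\sum a_{ij}^2<\infty$. Let $\Theta_+$ be the convex subset on which every $a_{ii}>-1$. Define
$$U_a=\sum_{i\ge1}\Big(\sum_{j=0}^i a_{ij}\xi_j\Big)\sqrt{\lambda_i}\,e_i .$$
By orthonormality, $a\mapsto U_a$ is a linear isometry from $\Theta$ into $L^2(\mu_0;E)$. Let $\nu_a$ be the law of $x+U_a(x)$ under $\mu_0$. It is Gaussian, since $U_a$ is an $L^2$ limit of continuous affine maps.

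Finally, put $\psi(s)=s-\log(1+s)$ for $s>-1$. This function is convex and nonnegative, and it is $O(s^2)$ at $0$.

**Lemma 3.** *The map $a\mapsto\nu_a$ is a bijection from $\Theta_+$ onto the Gaussians $\nu$ with $D(\nu\|\mu_0)<\infty$, and*
$$D(\nu_a\|\mu_0)=\tfrac12\|a\|^2+\sum_i\psi(a_{ii}). \tag{4}$$
*The column $(a_{i0})$ and the mean of $\nu_a$ determine each other. So do the remaining entries and the covariance.*

*Proof.* Let $\nu$ be any Gaussian for which $\xi_0,\xi_1,\dots$ are linearly independent in $L^2(\nu)$. Gram–Schmidt in $L^2(\nu)$ gives orthonormal functions $g_0=1,g_1,g_2,\dots$ and a unique array $a$ with
$$\xi_i=g_i+\sum_{j=0}^i a_{ij}g_j,\qquad 1+a_{ii}>0\qquad(i\ge1). \tag{5}$$
Under $\nu$, the variables $g_1,g_2,\dots$ are jointly Gaussian, centred and orthonormal, so they are independent standard normals. Thus $a$ determines $\nu$. Moreover $a_{i0}=\int\xi_i\,d\nu$, and the other entries come from Gram–Schmidt applied to the centred variables $\xi_i-a_{i0}$. This gives the assertions about the mean and covariance.

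By the triangular change of variables (5), the density of $\nu$ with respect to $\mu_0$ on $\mathcal F_n$ is
$$f_n=\prod_{i=1}^n\frac{e^{(\xi_i^2-g_i^2)/2}}{1+a_{ii}}. \tag{6}$$
Since $\int(\xi_i^2-g_i^2)\,d\nu=2a_{ii}+\sum_{j=0}^ia_{ij}^2$, we get
$$\int\log f_n\,d\nu=\sum_{i=1}^n\Big(\tfrac12\sum_{j=0}^ia_{ij}^2+\psi(a_{ii})\Big).$$
By (3), $D(\nu\|\mu_0)$ equals the right side of (4), which is finite exactly when $a\in\Theta_+$.

Now let $a\in\Theta_+$. The coordinates of $x+U_a(x)$ are $\xi_i+\sum_ja_{ij}\xi_j$. These are already in the form (5), so $\nu_a$ has array $a$. Conversely, let $\nu$ be Gaussian with $D(\nu\|\mu_0)<\infty$. Then $\nu\ll\mu_0$, so the $\xi_i$ are linearly independent in $L^2(\nu)$. Its array $a$ lies in $\Theta_+$, and $\nu=\nu_a$. ∎

**Proof of Theorem 1.** For a Gaussian $\nu=f\mu_0$ we have $\log\frac{d\nu}{d\mu}=\log f+\Phi+\log Z$. The negative part of $\log f$ is always $\nu$-integrable. So is that of $\Phi$, by (H2) and Fernique's theorem. Hence, with all terms in $(-\infty,\infty]$,
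$$D(\nu\|\mu)=D(\nu\|\mu_0)+\int\Phi\,d\nu+\log Z. \tag{7}$$
By Lemma 3, the two given measures are therefore $\nu=\nu_a$ and $\nu'=\nu_b$ with $a,b\in\Theta_+$. Also, for every $c\in\Theta_+$,
$$D(\nu_c\|\mu)=\tfrac12\|c\|^2+\sum_i\psi(c_{ii})+\int\Phi(x+U_c(x))\,d\mu_0(x)+\log Z. \tag{8}$$

Take $c=(1-t)a+tb$ and $\nu^t=\nu_c$, and put $\tau=\frac12t(1-t)\|a-b\|^2$. We compare each term of (8) with the corresponding convex combination of its values at $a$ and $b$.

The first term is smaller by exactly $\tau$. The second is no larger, because $\psi$ is convex.

For the third, (H1) says that for $u,v\in E$ and $x\in x_0+E$,
$$\Phi\big(x+(1-t)u+tv\big)\le(1-t)\Phi(x+u)+t\Phi(x+v)+\tfrac{1-\kappa}2t(1-t)|u-v|^2 .$$
By continuity this holds for all $x$ in the closure of $x_0+E$, which is $S$. Substitute $u=U_a(x)$ and $v=U_b(x)$ and integrate. Since $U$ is a linear isometry, the third term is larger by at most $(1-\kappa)\tau$.

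Adding the three comparisons gives (1) with
$$K=\kappa\|a-b\|^2 .$$
By Lemma 3, $\nu^t$ inherits a common mean or a common covariance.

Two distinct minimisers in a class would now give a strictly better member $\nu^{1/2}$ of the same class. For the class of measures equivalent to $\mu_0$, this uses the next lemma. ∎

Identify $H$ with $\ell^2$ through the basis $(e_i)$. For $a\in\Theta_+$, let $A$ be the lower triangular matrix $(a_{ij})_{i,j\ge1}$, and let $L=I+A$.

**Lemma 4.** *The operator $L$ is invertible, and $\nu_a$ is equivalent to $\mu_0$.*

*Proof.* Since $L$ is lower triangular with positive diagonal, it is injective. Since $A$ is Hilbert–Schmidt, the Fredholm alternative shows that $L$ is invertible.

Solving (5) gives $g=L^{-1}\xi-L^{-1}(a_{i0})_i$. Here $L^{-1}$ is lower triangular with positive diagonal, $L^{-1}-I=-L^{-1}A$ is Hilbert–Schmidt, and $L^{-1}(a_{i0})_i\in\ell^2$. So the computation in Lemma 3, with $(\mu_0,\xi)$ and $(\nu_a,g)$ exchanged, gives $D(\mu_0\|\nu_a)<\infty$. ∎

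**Remark.** The curve $\nu^t$ is the Knothe–Rosenblatt interpolation, which in general differs from the Wasserstein geodesic used in [PSSW]. Nothing is lost in the constant. Indeed, $\|a-b\|^2=\int|U_a-U_b|^2d\mu_0$ is the cost of a coupling of $\nu$ and $\nu'$. So our $K$ is at least their value $\kappa W_2(\nu,\nu')^2$, where $W_2$ is the Wasserstein distance for the norm $|\cdot|$.

## 3. Without convexity or growth conditions

This section is not needed for Theorem 1 as stated. Here $\Phi$ is only Borel. We use three standard facts.

- The Donsker–Varadhan formula [DE, §1.4] states that $D(\nu\|\mu)=\sup_\varphi\big(\int\varphi\,d\nu-\log\int e^\varphi d\mu\big)$. The supremum may be taken over bounded continuous or over bounded Borel $\varphi$. Hence $D(\cdot\|\mu)$ is weakly lower semicontinuous. Taking $\varphi$ to be a multiple of the indicator of a set $W$ gives
$$\nu(W)\log\frac1{\mu(W)}\le D(\nu\|\mu)+\log2. \tag{9}$$
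- Pinsker's inequality states that $2\|\nu-\rho\|_{tv}^2\le D(\nu\|\rho)$.
- A polynomial $q$ of degree at most two in jointly Gaussian variables satisfies $\|q\|_4\le3\|q\|_2$ [J, Chapter 5].

The next lemma is a uniform version of Hájek's theorem that equivalent Gaussians have finite divergence [Ha]. The use of Paley–Zygmund for Gaussian polynomials is a standard device [J].

**Lemma 5.** *For every $M<\infty$ there is $B<\infty$ such that every Gaussian $\nu$ with $D(\nu\|\mu)\le M$ has a density $f=d\nu/d\mu_0$ with $\int f\log^2f\,d\mu_0\le B^2$. In particular, $D(\nu\|\mu_0)\le B$.*

*Proof.* We have $\nu\ll\mu\ll\mu_0$. By (6), $q=\log f_n$ is a polynomial of degree at most two in $g_1,\dots,g_n$. The Paley–Zygmund inequality for $q^2$ gives
$$\nu\big(|q|\ge\tfrac12\|q\|_{L^2(\nu)}\big)\ge(3/4)^2\,3^{-4}=1/144 .$$
On the other hand, $\nu(q\le-r)\le e^{-r}$ and $\mu_0(q\ge r)\le e^{-r}$. Since $\mu\ll\mu_0$, the second bound forces $\mu(q\ge r)\to0$ as $r\to\infty$, uniformly in $n$ and $\nu$. By (9), the same holds for $\nu(q\ge r)$.

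So there is an $r$, independent of $n$ and $\nu$, with $\nu(|q|\ge r)<1/144$. Therefore $\int f_n\log^2f_n\,d\mu_0\le4r^2$. Let $n\to\infty$, using martingale convergence and Fatou's lemma. ∎

**Corollary 6.** *Theorem 1 holds without (H2).*

*Proof.* We used (H2) only to obtain (7). Lemma 5 now shows that the two given measures have finite divergence from $\mu_0$, so (7) is needed only when $D(\nu\|\mu_0)<\infty$. In that case $\log f\in L^1(\nu)$. Hence $\Phi=\log\frac{d\nu}{d\mu}-\log f-\log Z$ has $\nu$-integrable negative part, and (7) follows. ∎

**Lemma 7.** *Let $\nu_n$ be Gaussians with $\sup_nD(\nu_n\|\mu)<\infty$. Then $\nu_n=\nu_{a^n}$ for a bounded sequence $a^n\in\Theta_+$. Suppose that $a^n\rightharpoonup a$ weakly in $\Theta$, as always happens along a subsequence. Then:*

1. *$a\in\Theta_+$, $\nu_n\to\nu_a$ weakly, and $D(\nu_a\|\mu)\le\liminf D(\nu_n\|\mu)$.*
2. *If $D(\nu_n\|\mu)\to D(\nu_a\|\mu)$, then $\|\nu_n-\nu_a\|_{tv}\to0$ and $\|a^n-a\|\to0$.*

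*Proof.* The first assertion follows from Lemmas 5 and 3.

*Part 1.* Since $\sum\lambda_i<\infty$, dominated convergence gives
$$\int\|U_{a^n}-U_a\|_H^2\,d\mu_0=\sum_i\lambda_i\sum_{j=0}^i(a^n_{ij}-a_{ij})^2\to0 .$$
So $\nu_n\to\nu_a$ weakly, and lower semicontinuity gives the inequality. Clearly $a_{ii}\ge-1$. If $a_{ii}=-1$, the first $i$ coordinates of $x+U_a(x)$ would be affine functions of $i-1$ variables. Then $\nu_a$ would be carried by a closed hyperplane, contradicting $D(\nu_a\|\mu)<\infty$.

*Part 2.* The total variation step is Csiszár's argument [C], as in [PSSW]. Put $\rho_n=\frac12(\nu_n+\nu_a)$. By Pinsker's inequality,
$$\|\nu_n-\nu_a\|_{tv}^2\le D(\nu_n\|\rho_n)+D(\nu_a\|\rho_n)=D(\nu_n\|\mu)+D(\nu_a\|\mu)-2D(\rho_n\|\mu).$$
Since $\rho_n\to\nu_a$ weakly, the right side has $\limsup\le0$.

Thus the densities $p_n=d\nu_n/d\mu_0$ converge in $L^1(\mu_0)$. By Lemma 5, the functions $p_n\log p_n$ are uniformly integrable, so $D(\nu_n\|\mu_0)\to D(\nu_a\|\mu_0)$. Fatou's lemma applied to $\sum_i\psi(a^n_{ii})$ in (4) now gives $\limsup\|a^n\|\le\|a\|$. Together with weak convergence, this yields convergence in norm. ∎

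**Proof of Theorem 2.** By (5), the covariance of $\nu_a$ is $C_0^{1/2}RC_0^{1/2}$ with $R=LL^*$. Here $R$ is invertible and $R-I$ is Hilbert–Schmidt. So (2) holds with $G=R^{-1}-I$.

**(a)** Apply Lemma 7(1) to a subsequence of a minimising sequence. Fixing the mean or the covariance fixes certain entries of the array, and these survive weak limits. Equivalence to $\mu_0$ is Lemma 4.

For mixtures, pass to a subsequence along which the weights converge. Components whose weights tend to $0$ do not affect the weak limit. A component of weight at least $w>0$ in a mixture $\nu$ is at most $\nu/w$, so its divergence from $\mu$ is at most $w^{-1}\big(D(\nu\|\mu)+1+\log\frac1w\big)$. Apply Lemmas 7(1) and 4 to these components, and lower semicontinuity to the mixture.

**(b)** Discard finitely many terms, so that the divergences are bounded. By Lemma 7(1), every weak limit point $a$ of $(a^n)$ lies in $\Theta_+$ and satisfies $\nu_a=\nu$. By Lemma 3 there is only one such point, so $a^n\rightharpoonup a$. Lemma 7(2) gives $\|a^n-a\|\to0$.

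Hence $|m_n-m|\to0$ and $\|L_n-L\|_{HS}\to0$. It follows that $\|R_n-R\|_{HS}\to0$ and that the operators $R_n^{-1}$ are uniformly bounded. So $G_n-G=R_n^{-1}(R-R_n)R^{-1}\to0$ in Hilbert–Schmidt norm.

**(c)** Both terms of the functional are bounded along a minimising sequence. Pass to a subsequence with $a^n\rightharpoonup a\in\Theta_+$ and $\Gamma_n\rightharpoonup\Gamma$ in $\mathcal G$. By compactness, $G_n\to G:=C_0^{1/2}\Gamma C_0^{1/2}$ in operator norm.

The operators $R_n=L_nL_n^*$ are uniformly bounded. They converge entrywise to $R=LL^*$, since each entry is a finite sum. They therefore converge in the weak operator topology. Passing to the limit in $(I+G_n)R_n=I$ gives $(I+G)R=I$, so $\Gamma$ is the parameter of $\nu_a$.

Each term of the functional is lower semicontinuous along this subsequence. Hence $\nu_a$ is a minimiser, and each term converges to its value at $\nu_a$. Convergence of $\|\Gamma_n\|_{\mathcal G}$ gives $\Gamma_n\to\Gamma$ in norm, and Lemma 7(2) gives convergence in total variation. ∎

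## 4. Why the base point must lie in the support

The proof of [PSSW, Lemma 4.1] uses that the spectral projections of $x$ converge to $x$ in $X$ for $\mu_0$-almost every $x$. These projections lie in $E$, so this forces $0\in S$. The following example shows that the condition cannot be omitted.

Let $\mu_0$ be the law of Brownian motion started at $1$, with $H=L^2[0,1]$ and $X=C[0,1]$. Put
$$\Phi(x)=2x(0)^2\big(1+\cos(x(1)-1)\big).$$
Then $0\le\Phi\le4\|x\|_X^2$, and $\Phi$ vanishes on $E$. So $\Phi$ satisfies the growth bounds of [PSSW] and the convexity condition at the base point $0\notin S$.

Among Gaussians with covariance $C_0$, those of finite divergence are $N(m_0+h,C_0)$ with $h\in E$. Their divergence is
$$\tfrac12|h|^2+2e^{-1/2}\cos h(1)+\text{const}.$$
We have $|h|\ge|h(1)|$, with equality for linear $h$. The problem thus reduces to minimising $s^2/2+2e^{-1/2}\cos s$ over $s\in\mathbb R$. This function is even and coercive, and its second derivative at $0$ is negative. It therefore has at least two minimisers.

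## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[B] V. I. Bogachev, *Gaussian Measures*, American Mathematical Society, 1998.

[BKM] V. I. Bogachev, A. V. Kolesnikov, K. V. Medvedev, Triangular transformations of measures, *Sb. Math.* 196 (2005), 309–335.

[C] I. Csiszár, $I$-divergence geometry of probability distributions and minimization problems, *Ann. Probab.* 3 (1975), 146–158.

[CB] E. Challis, D. Barber, Gaussian Kullback–Leibler approximate inference, *J. Mach. Learn. Res.* 14 (2013), 2239–2286. See also *Proc. AISTATS* 2011, 199–207.

[D] J. Domke, Provable smoothness guarantees for black-box variational inference, *Proc. ICML* 2020; arXiv:1901.08431.

[DE] P. Dupuis, R. S. Ellis, *A Weak Convergence Approach to the Theory of Large Deviations*, Wiley, 1997.

[FSS] S. Fang, J. Shao, K.-T. Sturm, Wasserstein space over the Wiener space, *Probab. Theory Related Fields* 146 (2010), 535–565.

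[Ha] J. Hájek, On a property of normal distributions of any stochastic process, *Czechoslovak Math. J.* 8 (1958), 610–618.

[Hi] M. Hitsuda, Representation of Gaussian processes equivalent to Wiener process, *Osaka J. Math.* 5 (1968), 299–312.

[J] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[KO] G. Kallianpur, H. Oodaira, Non-anticipative representations of equivalent Gaussian processes, *Ann. Probab.* 1 (1973), 104–122.

[M] R. J. McCann, A convexity principle for interacting gases, *Adv. Math.* 128 (1997), 153–179.

[PSSW] F. J. Pinski, G. Simpson, A. M. Stuart, H. Weber, Kullback–Leibler approximation for probability measures on infinite dimensional spaces, arXiv:1310.7845. Theorem numbers refer to the arXiv version.

[T] M. Talagrand, Transportation cost for Gaussian and other product measures, *Geom. Funct. Anal.* 6 (1996), 587–600.

[TL] M. Titsias, M. Lázaro-Gredilla, Doubly stochastic variational Bayes for non-conjugate inference, *Proc. ICML* 2014.
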